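\documentclass[reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\text{-var}}
\newcommand{\slek}{SLE$_\kappa$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hcap}{hcap}
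\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}

\title{The support of SLE in variation, H\"older and rough path topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The support of chordal \slek{} is known in the uniform norm. We determine it in stronger topologies, up to the critical exponents. 1.\ For every $\kappa>0$ and every $p$ above the dimension of the curve, the support in $p$-variation consists of all Loewner traces that are $p$-variation limits of rectifiable paths. 2.\ For $\kappa\ne8$, the support in the H\"older norms is the closure of the traces with Lipschitz driving function. 3.\ For $\kappa\ge8$, where Young integration is not available, we construct a L\'evy area that makes \slek{} a geometric rough path, and we determine the support of this rough path. For $\kappa>8$ we show that it is the Wong--Zakai limit. The starting point is Yuan's method of opening the self-intersections of a trace by small slits.
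\end{abstract}

\section{Introduction and main results}

A support theorem says which paths a random curve can imitate with positive probability. For diffusions, the theorem of Stroock and Varadhan was extended to H\"older norms in \cite{BGL94} and to rough path norms in \cite{LQZ02}. These extensions matter because integration along a path is continuous in the stronger topologies, but not in the uniform one.

For Schramm--Loewner evolution, the support has been known in the uniform norm. Tran and Yuan \cite{TY20} identified it as the closure of the simple traces (see \cite{MW17} for an earlier statement on following a given simple curve). Yuan \cite{Yua20} then showed that this closure contains every Loewner trace. His idea is to pull a trace off its own past by inserting short slits at a dense set of times.

The curve has much more regularity than the uniform norm records. Let
\[ d_\kappa=\Big(1+\frac\kappa8\Big)\wedge2,\qquad
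\alpha_\kappa=\Big(1-\frac{\kappa}{24+2\kappa-8\sqrt{8+\kappa}}\Big)\wedge\frac12 . \]
These are the optimal variation exponent \cite{Wer12,FT17} and the optimal H\"older exponent in the capacity parametrisation \cite{JVL11}. Two questions arise, and to our knowledge both have been open. What is the support in these norms? And is there a natural way to integrate along \slek{} when $\kappa\ge8$? The integration theory of \cite{Wer12,FT17} is that of Young, which needs $d_\kappa<2$. We answer both questions, using the simple curves obtained by slit insertion.

Let $\cT$ be the set of Loewner traces on $[0,1]$ that start at $0$ and are parametrised by half-plane capacity. Let $\cN\subseteq\cT$ consist of those with Lipschitz driving function. Let $C^{0,p}$ be the closure of the rectifiable paths in $p$-variation. Further terminology is explained in Section~\ref{se:prelim}.

\begin{theorem}\label{th:var}
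Let $\kappa>0$ and $p>d_\kappa$, and let $\gamma$ be \slek{} on $[0,1]$. For a continuous path $x$ with $x(0)=0$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\PP(\|\gamma-x\|_{p\var}<\eps)>0$ for every $\eps>0$.
\item $x$ is a limit in $p$-variation of traces in $\cN$.
\item $x\in\cT\cap C^{0,p}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:hol}
Let $\kappa\neq8$ and $0<\alpha<\alpha_\kappa$. The support of \slek{} on $[0,1]$ in the $\alpha$-H\"older norm is the closure of $\cN$ in that norm.
\end{theorem}

The value $\kappa=8$ has to be left out here, since $\alpha_8=0$.

We turn to integration. For $z\notin\gamma[s,t]$, let $\theta_{s,t}(z)$ be the total change of $\arg(\gamma(\cdot)-z)$ over $[s,t]$. The curve $\gamma[s,t]$, closed up by its chord, has winding number
\begin{equation}\label{eq:w}
w_{s,t}(z)=\frac1{2\pi}\Big(\theta_{s,t}(z)-\Arg\frac{\gamma(t)-z}{\gamma(s)-z}\Big).
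\end{equation}
For a rectifiable path, Green's formula says that $\iint w_{s,t}$ is the L\'evy area. A space-filling curve covers a set of positive area, so we also need a winding number for points on the curve. If $z$ is visited exactly once during $[s,t]$, at a time $\tau\in{]s,t[}$, we put
\begin{equation}\label{eq:theta}
\theta_{s,t}(z)=\theta_{s,\tau}(\gamma(u))+\theta_{\tau,u}(\gamma(s))+\theta_{u,t}(z).
\end{equation}
Here $u\in{]\tau,t[}$ is any time with $\gamma(u)\notin\gamma[s,\tau]$ and $\gamma(s)\notin\gamma[\tau,u]$. We will see that the choice of $u$ does not matter. For a smooth simple curve, \eqref{eq:theta} is the mean of the values on the two sides of the curve. We define $w_{s,t}(z)$ by \eqref{eq:w} again, and set
\begin{equation}\label{eq:A}
A_{s,t}=\iint w_{s,t}(z)\,dz .
\end{equation}

\begin{theorem}\label{th:rough}
Let $\kappa\ge8$ and $2<p<3$. Almost surely, the integral \eqref{eq:A} converges absolutely for all $0\le s<t\le 1$, and $(\gamma,A)$ is a geometric $p$-rough path. Its support in the $p$-variation rough path distance is the closure of the lifts of the traces in $\cN$.
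\end{theorem}

The solution of a differential equation depends continuously on the driving rough path \cite[Chapter 10]{FV10}. Theorems~\ref{th:var} and~\ref{th:rough} therefore give the following.

\begin{corollary}
Let $\kappa>0$, and let $V_1,V_2$ be smooth vector fields on $\RR^m$, bounded with all derivatives. The equation $dy=V_1(y)\,d\Re\gamma+V_2(y)\,d\Im\gamma$ with given $y(0)$ has a pathwise solution. Its support in the uniform norm is the closure of the set of solutions driven by traces in $\cN$.
\end{corollary}

\begin{remark}
A simple approximation can put the filled region on its left or on its right. Accordingly, we will show that $A_{s,t}+a\Leb(\gamma[s,t])$ is a limit of L\'evy areas of traces in $\cN$ for every $a\in[-\frac12,\frac12]$. The next theorem shows that the usual approximation of SLE selects $a=0$.
\end{remark}

\begin{theorem}\label{th:wz}
Let $\kappa>8$ and $2<p<3$. Let $\gamma^n\in\cN$ be driven by the linear interpolation of $\sqrt\kappa B$ at the multiples of $1/n$, where $n$ runs through the powers of $2$. Then the lifts of $\gamma^n$ converge in probability to $(\gamma,A)$ in the $p$-variation rough path distance.
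\end{theorem}

Uniform convergence of approximations of this kind is due to Tran \cite{Tra15}. The link between winding numbers and iterated integrals was used for simple curves with $p<2$ in \cite{BNQ14}. Simple polygonal interpolations of \emph{simple} curves were constructed in \cite{Wer12,BG15}. The limit curves treated here may touch themselves on a dense set of times, and this is why we need \cite{Yua20}.

Some questions remain. In Theorems~\ref{th:hol} and~\ref{th:rough} we describe the support as a closure, and we have no counterpart of condition (iii). We also do not treat $\kappa=8$ in Theorem~\ref{th:wz}, nor the L\'evy areas of polygons inscribed in $\gamma$.

\section{Preliminaries and Outline}\label{se:prelim}

For a continuous driving function $\xi$ with $\xi_0=0$, let $g_t\colon H_t=\HH\setminus K_t\to\HH$ be the Loewner maps, with $\hcap K_t=2t$. Put $f_t(z)=g_t^{-1}(z+\xi_t)$. A continuous path $\gamma$ is the trace of $\xi$ if $H_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$ for every $t$. The trace of $\sqrt\kappa B$ is \slek{}. A \emph{simple curve} is an injective path on $[0,1]$, in any parametrisation, that starts at $0$ and then stays in $\HH$. We use the following known facts.
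\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Every trace in $\cT$ is a uniform limit of simple curves, and $\cT$ is closed under uniform convergence \cite[Theorem 1.1, Corollary 1.5]{Yua20}. Half-plane capacity is continuous under uniform convergence of curves (see \cite[Section 6]{TY20}).
\item\label{T2} A Lipschitz driving function has a simple, rectifiable, $\frac12$-H\"older trace \cite{MR05,FS17}. A smooth regular simple curve that begins with a vertical segment has a Lipschitz driving function \cite{EE01,RW21}.
\end{enumerate}
For \slek{} on a bounded time interval we use:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For $\kappa\ne8$, the trace a.s.\ has finite $p$-variation for $p>d_\kappa$ \cite{FT17}, and is $\alpha$-H\"older for $\alpha<\alpha_\kappa$ \cite{JVL11}.
\item\label{S2} For every $\kappa$ and $\delta>0$, the trace on $[0,1]$ is within uniform distance $\delta$ of $\nu(t)=2i\sqrt t$ with positive probability \cite{TY20}.
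\item\label{S3} For $\kappa\ge8$ we have $K_t\cap\HH=\gamma[0,t]\cap\HH$. For each $t$, the set $\partial H_t$ a.s.\ has zero area \cite{RS05,LSW04}.
\item\label{S4} For $\kappa=8$ and $\eps>0$, there is a.s.\ some $c>0$ such that every $\gamma[s,t]$ contains a disc of radius $c(\diam\gamma[s,t])^{1+\eps}$ \cite[Lemma 7.1]{KMS21}; see also \cite{GHM20,Yua21}.
\end{enumerate}
A multiple point of $\gamma$ lies in $\partial H_t$ for some rational $t$. So by \ref{S3}, the multiple points have zero area when $\kappa\ge 8$.

We write $\|x\|_{p\var}^p=\sup\sum|x(t_{j+1})-x(t_j)|^p$, where the supremum is over partitions, and likewise for functions $A_{s,t}$ of two times. The \emph{lift} of a rectifiable path $x$ is the pair $(x,A)$ with $A_{s,t}=\frac12\Im\int_s^t\overline{(x(u)-x(s))}\,dx(u)$. It satisfies Chen's relation
\[ A_{s,u}=A_{s,t}+A_{t,u}+\tfrac12\Im\big(\overline{(x(t)-x(s))}\,(x(u)-x(t))\big). \]
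For $2<p<3$, the rough path distance is $\|x-x'\|_{p\var}+\|A-A'\|_{p/2\var}$. The geometric $p$-rough paths are the limits of lifts. The support of a random path is the set of points all of whose neighbourhoods have positive probability.

We often use \emph{interpolation} \cite[Chapters 5 and 8]{FV10}: uniform convergence and a uniform bound in $q$-variation imply convergence in $p$-variation for $p>q$. The same holds for H\"older norms and for rough paths. In particular, if paths of bounded length converge uniformly, then their lifts converge.

We need some estimates on the Loewner flow. Fix $t$ and let $Z_s=X_s+iY_s=g_{t-s}(f_t(iy))-\xi_{t-s}$ for $0\le s\le t$. Let $Z_s'$ be its derivative with respect to the starting point $iy$. Then $f_t(iy)=f_{t-s}(Z_s)$, and
\begin{equation}\label{eq:flow}
dZ_s=-\frac2{Z_s}\,ds-d\xi_{t-s},\qquad
d\log Y_s=\frac{2\,ds}{|Z_s|^2},\qquad
d\log Z'_s=\frac{2\,ds}{Z_s^2}.
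\end{equation}
Thus $y^2\le Y_s^2\le y^2+4s$. The drift of $X$ points towards $0$, so $|X_s|$ is at most the oscillation of $\xi$ on $[t-s,t]$.

\begin{lemma}\label{le:lip}
Let $L\ge1$ and $y>0$. Suppose that $|\xi_u-\xi_v|\le L|u-v|+y$ for all $u,v\in[0,1]$. For $s\le t\wedge L^{-2}$ we have $Y_s^2\ge y^2+s/2$ and $|Z_s'|\le e^{48}y/Y_s$. Moreover, $|f_t'(iy)|\le C_L\,y/\sqrt{y^2+t}$ for $t\le1$.
\end{lemma}

\begin{proof}
We have $X_s^2\le2L^2s^2+2y^2\le 2s+2y^2$. Whenever $Y_s^2=y^2+s/2$, this gives $X_s^2\le4Y_s^2$, and hence $\partial_sY_s^2\ge4/5$. The first claim follows. By \eqref{eq:flow},
\[ \log\frac{|Z_s'|Y_s}{y}=\int_0^s\frac{4X_u^2}{|Z_u|^4}\,du\le\int_0^s\frac{8(L^2u^2+y^2)}{(y^2+u/2)^2}\,du\le48 . \]
After time $L^{-2}$ we have $2/|Z_s|^2\le4L^2$, so $\log|Z'_s|$ increases by at most $4L^2$.
\end{proof}

Let $\ell(y)=\log(e+1/y)$ and $\Upsilon(t,y)=y|f_t'(iy)|$. For $K\ge1$ and $\beta\in{]0,1[}$, consider the conditions
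\begin{align}
|\xi_t-\xi_s|&\le Ky\ell(y)&&\text{for }|t-s|\le y^2\le 1,\label{eq:D1}\\
|f_t'(iy)|&\le Ky^{-\beta}&&\text{for }t\in[0,1],\ y\in{]0,1]}.\label{eq:D2}
\end{align}
Brownian motion satisfies \eqref{eq:D1} with a random $K$.

We say that a trace has the \emph{clearance property} if for every $\eps>0$ there is $c>0$ such that every interval $[s,t]$ contains a time $u$ with
\begin{equation}\label{eq:clear}
\dist(\gamma(u),\gamma[0,s])\ge c\,(\diam\gamma[s,t])^{1+\eps}.
\end{equation}
The H\"older statements in the next lemma are essentially in \cite{JVL11}. The comparison of increments with conformal radii is also the method of \cite{Yua21}.

\begin{lemma}\label{le:reg}
Assume \eqref{eq:D1}.
\begin{enumerate}[label=(\alph*)]
\item If $\xi$ has an $\alpha$-H\"older trace, $0<\alpha\le\frac12$, then \eqref{eq:D2} holds for every $\beta\in{]1-2\alpha,1[}$, with a suitable constant.
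\item If \eqref{eq:D2} holds, then $\xi$ has a trace, and $|\gamma(t)-f_t(iy)|\lesssim y^{1-\beta}$. The trace is $\alpha$-H\"older for every $\alpha<(1-\beta)/2$, and it has the clearance property. All constants depend only on $K$, $\beta$ and the exponents.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\le t\le s+y^2$ and $\ell=\ell(y)$. The point $Z_{t-s}$ has hyperbolic distance $O(1+\log\ell)$ from $iy$, and $|\log|Z'_{t-s}||\le2$. By Koebe's theorems,
\begin{equation}\label{eq:near}
\ell^{-C}\lesssim\frac{\Upsilon(t,y)}{\Upsilon(s,y)}\lesssim\ell^C,\qquad |f_t(iy)-f_s(iy)|\lesssim\ell^C\Upsilon(s,y).
\end{equation}
Suppose that the trace exists and $s+y^2\le1$. The hull $f_s^{-1}(K_{s+y^2}\setminus K_s)$ has capacity $2y^2$ and lies in $[-Ky\ell,Ky\ell]\times[0,2y]$. Capacity is at most a constant times diameter times height \cite[Lemma 3.4]{JVL11}. So the highest point of this hull has height $\gtrsim y/\ell$. Its image under $f_s$ is a point $\gamma(u)$ with $u\in[s,s+y^2]$, and Koebe's theorems give
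\begin{equation}\label{eq:top}
\dist(\gamma(u),\partial H_s)\gtrsim\ell^{-C}\Upsilon(s,y).
\end{equation}

For (a), the left side of \eqref{eq:top} is at most $|\gamma(u)-\gamma(s)|\lesssim y^{2\alpha}$. Times near $1$ are covered by \eqref{eq:near}.

For (b), integrating \eqref{eq:D2} shows that $f_t(iy)$ converges uniformly at the stated rate. Hence the trace exists \cite[Theorem 4.1]{RS05}. Let $s<t$, $\delta=|\gamma(t)-\gamma(s)|$ and $y_j=2^{-j}\sqrt{t-s}$. Join $\gamma(s)$ to $\gamma(t)$ through $f_s(iy_0)$ and $f_t(iy_0)$. By \eqref{eq:near},
\[ \delta\lesssim\sum_{j\ge0}\ell(y_j)^C\,\Upsilon(s_j,y_j)\qquad\text{for suitable }s_j\in\{s,\,t-y_j^2\}. \]
Together with \eqref{eq:D2}, this gives the H\"older bound. For small $\delta$, the terms with $y_j<\delta^{2/(1-\beta)}$ contribute $o(\delta)$. There are $O(\ell(\delta))$ other terms, so one of them has $\Upsilon(s_j,y_j)\gtrsim\delta\ell(\delta)^{-C'}$. Since $[s_j,s_j+y_j^2]\subseteq[s,t]$, \eqref{eq:top} gives $u\in[s,t]$ with $\dist(\gamma(u),\gamma[0,s])\gtrsim\delta\ell(\delta)^{-C''}$. Applying this to a suitable subinterval gives \eqref{eq:clear}.
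\end{proof}

\begin{lemma}\label{le:count}
For $\kappa\ge8$, \slek{} a.s.\ has the clearance property. If $\gamma$ has this property, then for all $\eps,\rho>0$ and $\Lambda\ge1$, at most $C_\eps\Lambda^2\rho^{-\eps}$ non-overlapping intervals have images of diameter at least $\rho$ inside a given disc of radius $\Lambda\rho$. In particular, $\gamma$ has finite $p$-variation for every $p>2$.
\end{lemma}

\begin{proof}
For $\kappa>8$, use \ref{S1} and Lemma~\ref{le:reg}. For $\kappa=8$, let $D\subseteq\gamma[s,t]\subseteq\overline{H_s}$ be an open disc given by \ref{S4}. If $D$ met $\gamma[0,s]$, it would contain a short piece of $\gamma[0,s]$, and hence an open disc inside $K_s$. This contradicts $D\subseteq\overline{H_s}$. So the centre of $D$ satisfies \eqref{eq:clear}.

The points \eqref{eq:clear} of non-overlapping intervals are $c\rho^{1+\eps}$-separated, which gives the count. In particular, a partition has $O(\rho^{-2-\eps})$ increments of size at least $\rho$. Summing over dyadic $\rho$ bounds the $p$-variation.
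\end{proof}

\subsection{Outline}

Each support theorem has two halves. The first is that SLE is a limit of traces in $\cN$. The simple curves of \ref{T1} come with no control of their variation. In Section~\ref{se:short} we straighten them into simple polygons that are, up to constants, as short as the inscribed polygons of the trace. This handles the $p$-variation. In Section~\ref{se:wind} we bound the windings of these polygons and obtain the L\'evy area. The H\"older case uses piecewise linear driving functions and is postponed to Section~\ref{se:linear}.

The second half is that SLE comes close to every trace in $\cN$ with positive probability. We prove this in Section~\ref{se:support}, for the three topologies at once.

\section{Short simple approximations of traces}\label{se:short}

\begin{lemma}\label{le:poly}
Let $\sigma$ be a simple curve with $\diam\sigma>200r$. Let $0=t_0<\dots<t_N=1$ be such that $\diam\sigma[t_{j-1},t_j]\le r$ for all $j$. Then there is a simple polygonal curve $\eta$ with $\|\eta-\sigma\|_\infty\le73r$ whose edges have length at most $18r$. Each vertex of $\eta$ can be assigned to a point $\sigma(t_j)$ within distance $72r$, with at most $16$ vertices assigned to each $j$.
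\end{lemma}

\begin{proof}
Consider the open discs of radius $9r$ centred at the points of $10r\ZZ^2$. Every set of diameter at most $r$ lies in one of them. The parities of the centres split them into four families, each consisting of discs with disjoint closures.

We modify the curve in four rounds, one for each family. Let $D$ be a disc of the family, and let $J$ be a component of the set of times spent in $D$. On $J$ we replace the curve by the segment with the same endpoints. If $1\in J$, we instead let the curve rest at the point where it entered $D$. In this proof, a curve that is simple until it comes to rest still counts as simple.

Each round moves the curve by at most $18r$, so the curve never lies in a single disc. The new curve is continuous, because only finitely many of the replaced arcs exceed any given diameter. It is also simple. Indeed, the arcs replaced by segments are disjoint crosscuts of the convex domain $D\cap\HH$, so their endpoints do not interlace. The open segments are therefore disjoint and lie in $D\cap\HH$.

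We keep track of a finite set of marked times, starting with the $t_j$. We claim that each piece between consecutive marks is either a segment of length at most $18r$, or lies in a disc of a family not yet used. This holds at the start. In each round, a mark lying in a component $J$ is replaced by the two endpoints of $J$. A new piece is then of one of two kinds.
\begin{itemize}
\item It is the closure of such a component. Then it is a segment of length at most $18r$.
\item It is part of an old piece, and contains every component that it meets. Then it stays in the convex hull of the old piece, and a segment stays a segment.
\end{itemize}
An old piece lying in a disc of the current family is contained in one component, so it gives no piece of the second kind. This proves the claim.

After four rounds all pieces are segments. In each round a mark produces at most two marks, at distance at most $18r$ from it. Finally, an arbitrarily small time change removes the resting interval.
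\end{proof}

Let $\gamma\in\cT$, and let $r$ be small. Put $t_0=0$. Let $t_{j+1}$ be the first time after $t_j$ at which $|\gamma-\gamma(t_j)|=r/4$, or $1$ if there is none. Let $N(r)$ be the number of intervals obtained. By \ref{T1} there is a simple curve $\sigma$ within $r/4$ of $\gamma$. Lemma~\ref{le:poly} turns it into a simple polygon $\eta_r$ with
\begin{equation}\label{eq:short}
\|\eta_r-\gamma\|_\infty\lesssim r,\qquad\operatorname{length}(\eta_r)\lesssim rN(r).
\end{equation}

\begin{lemma}\label{le:conv}
Let $p>1$ and $\gamma\in\cT\cap C^{0,p}$. Any paths $\eta_r$ satisfying \eqref{eq:short} converge to $\gamma$ in $p$-variation as $r\to0$.
\end{lemma}

\begin{proof}
Let $x$ be rectifiable with $\|\gamma-x\|_{p\var}\le\eps$. On each of the first $N(r)-1$ intervals, either $x$ or $\gamma-x$ has an increment of size at least $r/8$. Hence $N(r)\le1+8\operatorname{length}(x)/r+(8\eps/r)^p$. As $\eps$ is arbitrary, $r^pN(r)\to0$.

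Let $\pi_r$ be the linear interpolation of $\gamma$ at the times $t_j$. It satisfies \eqref{eq:short} too, so
\[ \|\eta_r-\pi_r\|_{p\var}^p\le(2\|\eta_r-\pi_r\|_\infty)^{p-1}\|\eta_r-\pi_r\|_{1\var}\lesssim r^pN(r)\to0 . \]
The mesh of $(t_j)$ tends to $0$, because $\gamma$ is constant on no interval. Since $\gamma\in C^{0,p}$, it follows that $\pi_r\to\gamma$ in $p$-variation \cite[Section 5.3]{FV10}.
\end{proof}

\begin{lemma}\label{le:smooth}
Let $p>1$, and let $\zeta_j$ be rectifiable simple curves that converge to $\gamma\in\cT$ in $p$-variation. Then $\gamma$ is a $p$-variation limit of traces in $\cN$. If $2<p<3$ and the lifts of $\zeta_j$ converge to $(\gamma,A)$, then $(\gamma,A)$ is a limit of lifts of traces in $\cN$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:poly}, each $\zeta_j$ is a uniform limit of simple polygons of bounded length. We can round their corners and make them start vertically. By interpolation, we may therefore assume that each $\zeta_j$ is smooth and regular and begins with a vertical segment.

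We have $\hcap\zeta_j[0,t]\to2t$ for every $t$. So there are constants $c_j\to1$ and increasing homeomorphisms $\varphi_j\to\mathrm{id}$ of $[0,1]$ such that $c_j\,\zeta_j\circ\varphi_j$ is parametrised by capacity. This curve lies in $\cN$ by \ref{T2}.

Composition with $\varphi_j$ is an isometry for both distances. By interpolation, it converges to the identity on rectifiable paths and their lifts, and hence also on their limits. So the new curves have the same limit as the $\zeta_j$.
\end{proof}

\section{Windings of traces}\label{se:wind}

Let $\eta$ be a simple curve that is smooth and regular outside finitely many times. As in Hopf's proof of the Umlaufsatz, let $\Theta(s,t)$ be the continuous branch of $\arg(\eta(t)-\eta(s))$ on $\{s<t\}$ with $\Theta(0,t)\in{]0,\pi[}$. Moving one variable at a time, we find for $s<\tau<u<t$ that
\begin{equation}\label{eq:three}
\Theta(\tau,t)-\Theta(s,\tau)=\theta^\eta_{s,\tau}(\eta(u))+\theta^\eta_{\tau,u}(\eta(s))+\theta^\eta_{u,t}(\eta(\tau)).
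\end{equation}
Apply this to the polygons $\eta_r$ and let $r\to0$. The left side does not involve $u$, so \eqref{eq:theta} does not depend on $u$. Admissible times $u$ exist because the hulls are strictly increasing.

We use two more elementary facts. First, when $x$ moves without meeting $\eta[s,t]$,
\begin{equation}\label{eq:slide}
\theta^\eta_{s,t}(x)\text{ changes by the same amount as }\arg(\eta(t)-x)-\arg(\eta(s)-x).
\end{equation}
Second, when $x$ tends to a smooth point $\eta(\tau)$, $s<\tau<t$, from the left or from the right,
\begin{equation}\label{eq:jump}
\theta^\eta_{s,t}(x)\to\Theta(\tau,t)-\Theta(s,\tau)\pm\pi ,
\end{equation}
with the sign $+$ on the left. To see this, split $[s,t]$ at $\tau-h$ and $\tau+h$. The outer parts tend to $\Theta(\tau-h,\tau)-\Theta(s,\tau)$ and $\Theta(\tau,t)-\Theta(\tau,\tau+h)$. As $h\to0$, the middle part tends to $\pm\pi$, and $\Theta(\tau-h,\tau)-\Theta(\tau,\tau+h)\to0$.

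\begin{lemma}\label{le:side}
Let $\eta_n$ be piecewise smooth simple curves that converge to a trace $\gamma$ uniformly on $[0,T]$, and let $s<t\le T$. Suppose that $z$ is visited in $[0,T]$ only at a time $\tau\in{]s,t[}$. Let $x_n\to z$ be joined to smooth points of $\eta_n[0,T]$ by paths that otherwise avoid $\eta_n[0,T]$ and whose diameters tend to $0$. Then
\[ \theta^{\eta_n}_{s,t}(x_n)=\theta^\gamma_{s,t}(z)\pm\pi+o(1), \]
where the sign is $+$ if the $n$-th path arrives from the left, and $-$ otherwise.
\end{lemma}

\begin{proof}
Let $\eta_n(\tau_n)$ be the end of the $n$-th path. Then $\tau_n\to\tau$. By \eqref{eq:slide} and \eqref{eq:jump}, $\theta^{\eta_n}_{s,t}(x_n)\mp\pi$ differs by $o(1)$ from the right side of \eqref{eq:three} at $\tau_n$. Take $u$ as in \eqref{eq:theta}. Then each of the three terms converges.
\end{proof}

The next bound involves only the distance of $x$ from the two endpoints. This is where simplicity is needed: the curve may pass arbitrarily close to $x$.

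\begin{lemma}\label{le:wind}
Let $\gamma$ have the clearance property. Let $\eta=\eta_r$ with $r$ small, or let $\eta=\gamma$ and $r=0$ if $\gamma$ is simple and piecewise smooth. For $x\notin\eta[s,t]$ put $m=|x-\eta(s)|\wedge|x-\eta(t)|$. Then for every $\eps>0$,
\[ |\theta^\eta_{s,t}(x)|\lesssim1+(r\vee m)^{-\eps}. \]
The constant depends only on $\eps$, $\diam\gamma$ and the constants in \eqref{eq:clear}.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:crude}
|\theta^\eta_{s,t}(x)|\lesssim1+\big(r\vee\dist(x,\eta[s,t])\big)^{-\eps}.
\end{equation}
There are $\lfloor|\theta^\eta_{s,t}(x)|/\pi\rfloor$ non-overlapping intervals over each of which $\arg(\eta-x)$ changes by $\pm\pi$. Consider the arc belonging to one of them, and let $R$ be its largest distance from $x$. Its endpoints lie on opposite sides of $x$, so its diameter is at least $R$.

If $R\ge1000r$, the corresponding piece of $\gamma$ lies in $B(x,2R)$ and has diameter at least $R/2$. By Lemma~\ref{le:count}, there are $O(R^{-\eps})$ such arcs for each dyadic scale of $R$. If $R<1000r$, the arc passes through a vertex of $\eta$ in $B(x,1000r)$. By Lemmas~\ref{le:poly} and~\ref{le:count}, there are $O(r^{-\eps})$ such vertices. Summing gives \eqref{eq:crude}.

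Next we show that for every $\eps>0$,
\begin{equation}\label{eq:chord}
|\Theta(s,t)|\lesssim\delta^{-\eps},\qquad\text{where }\delta=|\eta(t)-\eta(s)| .
\end{equation}
We have $\Theta(s,t)=\Arg\eta(t)+\theta^\eta_{0,s}(\eta(t))$. So \eqref{eq:crude} settles the case $\delta\le\sqrt r$. If $\delta>\sqrt r$, choose $t'\in{]s,t[}$ with $\diam\gamma[t',t]=\delta/4$. The clearance property gives $u\in[t',t]$ with $\dist(\gamma(u),\gamma[0,t'])\gtrsim\delta^{3/2}$. This is much larger than $r$, so also $\dist(\eta(u),\eta[0,s])\gtrsim\delta^{3/2}$. By \eqref{eq:crude}, $|\Theta(s,u)|\lesssim\delta^{-3\eps/2}$. Since $\eta[u,t]\subseteq B(\eta(t),\delta/2)$, we have $|\Theta(s,t)-\Theta(s,u)|\le\pi$. This proves \eqref{eq:chord}.

Finally, choose a ray from $x$ that misses the non-smooth points and makes an angle of at least $\pi/3$ with both $\eta(s)-x$ and $\eta(t)-x$. It stays at distance at least $m/2$ from both endpoints. Move $x$ along the ray until it meets $\eta[s,t]$. By \eqref{eq:slide}, $\theta^\eta_{s,t}(x)$ changes by at most $2\pi$. If the ray never meets the curve, the limit is $0$. Otherwise the limit is given by \eqref{eq:jump}, and it is $O(1+m^{-\eps})$ by \eqref{eq:chord}. Combining this with \eqref{eq:crude} proves the lemma.
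\end{proof}

\begin{proposition}\label{pr:area}
Let $\gamma\in\cT$ have the clearance property. Suppose that the multiple points of $\gamma$ and the boundary of $\gamma[0,1]$ have zero area. Then for every $\eps>0$,
\begin{equation}\label{eq:wint}
\iint|w_{s,t}|\lesssim(\diam\gamma[s,t])^{2-\eps}.
\end{equation}
For every $a\in[-\frac12,\frac12]$ and $p\in{]2,3[}$, the pair $\big(\gamma,\,A_{s,t}+a\Leb(\gamma[s,t])\big)$ is a limit of lifts of traces in $\cN$ in the $p$-variation rough path distance.
\end{proposition}

\begin{proof}
We deform $\eta_r$ so as to decide on which side the filled region lies. Consider the closed squares of the grid $1000r\ZZ^2$ that are contained in $\gamma[0,1]$. As $r\to0$, they exhaust $\gamma[0,1]$ up to a null set. Give them signs $S_r=\pm1$ in such a way that $S_r\to2a$ in the weak-$*$ sense on $\gamma[0,1]$.

The polygon $\eta_r$ enters the interior of each such square $Q$. Choose $c\in Q$ right next to an edge, on its left if $S_r=1$ on $Q$, and on its right otherwise. Choose $\delta$ so small that $Q'=c+\delta(Q-c)$ misses $\eta_r$. Define
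\[ \Phi(c+\lambda(q-c))=c+\psi(\lambda)(q-c),\qquad q\in\partial Q,\ \lambda\in[0,1], \]
where $\psi$ is an increasing piecewise linear homeomorphism of $[0,1]$ with $\psi(\delta)=1-r$. Outside the squares, let $\Phi$ be the identity. Then $\zeta_r=\Phi\circ\eta_r$ is a simple curve.

Along a segment in $Q$, the point $q$ moves monotonically and $\lambda$ is convex. So each edge has an image of length $O(r)$, and $\zeta_r$ satisfies \eqref{eq:short}. By Lemmas~\ref{le:count} and~\ref{le:conv}, $\zeta_r\to\gamma$ in $q'$-variation for every $q'>2$.

All convex combinations of $\Phi$ and the identity are homeomorphisms. Along this homotopy, the difference of the images of two points moves on a segment that misses $0$, so it turns by less than $\pi$. Hence
\[ |\theta^{\zeta_r}_{s,t}(\Phi(x))-\theta^{\eta_r}_{s,t}(x)|\le2\pi . \]
The difference is $o(1)$ if $x$ stays away from $\gamma(s)$ and $\gamma(t)$. Since $\Phi$ moves points by $O(r)$, Lemma~\ref{le:wind} gives
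\begin{equation}\label{eq:dom}
|w^{\zeta_r}_{s,t}(z)|\lesssim1+|z-\zeta_r(s)|^{-\eps}+|z-\zeta_r(t)|^{-\eps}.
\end{equation}
This winding number vanishes outside the convex hull of $\zeta_r[s,t]$. It is therefore bounded in $L^2$, and $\zeta_r$ satisfies \eqref{eq:wint} uniformly in $r$.

Fix $s<t$. Outside $\gamma[s,t]$ and the chord, $w^{\zeta_r}_{s,t}\to w_{s,t}$ pointwise. The sets $\Phi(Q')$ cover $\gamma[s,t]$ up to a set whose area tends to $0$. If $z\in\Phi(Q')$, then $\Phi^{-1}(z)$ is joined to the chosen side of an edge by a short path through $c$. So Lemma~\ref{le:side} shows that
\[ w^{\zeta_r}_{s,t}-w_{s,t}-\tfrac12S_r\mathbf 1_{\gamma[s,t]}\to0\quad\text{in measure}. \]
By the $L^2$ bound, this holds in $L^1$ as well. Now \eqref{eq:wint} follows, and the L\'evy areas $A^{\zeta_r}_{s,t}$ converge to $A_{s,t}+a\Leb(\gamma[s,t])$.

The bound $|A^{\zeta_r}_{s,t}|\lesssim(\diam\zeta_r[s,t])^{2-\eps}$ and Chen's relation give equicontinuity, so the convergence is uniform. Let $q\in{]2,p[}$, and take $\eps$ so small that $q'=(2-\eps)q/2>2$. Then $\|A^{\zeta_r}\|_{q/2\var}^{q/2}\lesssim\|\zeta_r\|_{q'\var}^{q'}$, which is bounded. By interpolation the lifts converge, and Lemma~\ref{le:smooth} finishes the proof.
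\end{proof}

\section{Proof of Theorems \ref{th:var}, \ref{th:hol} and \ref{th:rough}}\label{se:support}

\begin{proposition}\label{pr:tube}
In the setting of each of the three theorems, every trace in $\cN$ (or its lift) belongs to the support.
\end{proposition}

As in \cite{TY20}, we cut the driving function into independent blocks. The additional difficulty is that the conformal map of the past may distort a block badly near its starting point. We avoid this by mapping out only up to the start of the previous block.

Let $G=\{z:|z-2i|\le\frac14|z+2i|\}$. This disc contains $\nu[1,2]$ in its interior. Let $F$ be any conformal map on $\HH$. Then $F(G)$ is convex, since $\frac14$ is below the radius of convexity $2-\sqrt3$. Moreover, by compactness of the class of normalised univalent maps,
\begin{equation}\label{eq:dist}
\Big|\log\frac{F(z)-F(z')}{(z-z')F'(2i)}\Big|\le C\qquad\text{on }G\times G,
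\end{equation}
for a continuous branch of the logarithm and an absolute constant $C$.

\begin{lemma}\label{le:two}
There is $\delta_0\in{]0,1[}$ with the following property. If $\omega,\omega'$ drive traces in $\cT$ within $\delta_0$ of $\nu$, then the trace $\tilde\gamma$ of their concatenation satisfies $\tilde\gamma[1,2]\subseteq G$.
\end{lemma}

\begin{proof}
Let $\omega_j,\omega_j'$ drive traces $\gamma_j,\gamma_j'$ that converge to $\nu$. Let $F_j$ be the inverse Loewner map of $\omega_j$ at time $1$. Since $\nu$ is simple, the sets $\RR\cup\gamma_j[0,1]$ are uniformly locally connected. By \cite[Corollary 2.4]{Pom92}, $F_j(z)\to\sqrt{z^2-4}$ uniformly on bounded subsets of $\overline\HH$. As $F_j(\omega_j(1))\to2i$, we get $\omega_j(1)\to0$. Hence $\tilde\gamma_j(1+t)=F_j(\omega_j(1)+\gamma_j'(t))\to\nu(1+t)$ uniformly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:tube}]
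Let $\omega,\omega'$ be independent copies of $\sqrt\kappa B$ on $[0,1]$. Their concatenation drives an \slek{} $\tilde\gamma$ on $[0,2]$. We measure its regularity by a number $V(\omega,\omega')$, defined in the three settings as
\[ \|\tilde\gamma\|_{q\var},\qquad\|\tilde\gamma\|_{\alpha'\text{-H\"ol}},\qquad
\Big(\sup\sum_j\Big((\diam\tilde\gamma[t_j,t_{j+1}])^2+\iint|w_{t_j,t_{j+1}}|\Big)^{q/2}\Big)^{1/q} \]
respectively. Here $d_\kappa<q<p$ and $\alpha<\alpha'<\alpha_\kappa$. By \ref{S1}, Lemma~\ref{le:count} and \eqref{eq:wint}, $V$ is a.s.\ finite.

\emph{Step 1: an event of positive probability.}
Let $\Omega^\pm$ be the event that the trace of $\omega$ is within $\delta_0$ of $\nu$ and $\pm\omega(1)\ge c$. By \ref{S2} and symmetry, both events have positive probability for some $c>0$. On them, $\|\omega\|_\infty$ is bounded by an absolute constant. Let $P^\pm$ be the conditional laws.

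Choose $M$ such that $(P^a\otimes P^b)(V>M)\le\frac1{32}$ for all signs $a,b$. Call $\omega$ \emph{good} if $P^b(V(\omega,\cdot)>M)\le\frac14$ for both signs $b$. By Markov's inequality, $P^a(\text{good})\ge\frac34$. So for good $\omega$ and either sign $b$,
\begin{equation}\label{eq:chain}
P^b(\omega'\text{ is good and }V(\omega,\omega')\le M)\ge\tfrac12 .
\end{equation}

Let $x\in\cN$ have driving function $\lambda$, with Lipschitz constant $L\ge1$. Put $y=n^{-1/2}$ and $t_k=k/n$. For $\xi=\sqrt\kappa B$, consider the independent blocks
\[ \omega_k(s)=y^{-1}\big(\xi(t_{k-1}+s/n)-\xi(t_{k-1})\big),\qquad s\in[0,1],\ k=1,\dots,n . \]
Let $E_n$ be the event that for every $k$:
\begin{itemize}
\item $\omega_k\in\Omega^+$ if $\xi(t_{k-1})\le\lambda(t_{k-1})$, and $\omega_k\in\Omega^-$ otherwise;
\item $\omega_k$ is good, and $V(\omega_{k-1},\omega_k)\le M$ if $k\ge2$.
\end{itemize}
By \eqref{eq:chain}, $\PP(E_n)\ge(\PP(\Omega^+)/2)^n>0$. It remains to show that on $E_n$ the distance from $\gamma$ to $x$ tends to $0$, uniformly over the event. From now on we work on $E_n$, with constants independent of $n$.

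\emph{Step 2: uniform convergence.}
Suppose that $L/n\le cy$. Then each block moves $\xi-\lambda$ in the direction of $0$, by at most $O(y)$. Hence $\|\xi-\lambda\|_\infty\lesssim y$. Lemma~\ref{le:lip} and Koebe's theorem give
\begin{equation}\label{eq:der}
|f_t'(iu)|\lesssim u/\sqrt{u^2+t}\qquad\text{for }u\ge y .
\end{equation}
For $k\ge2$, let $\tilde\gamma_k$ be the trace of the concatenation of $\omega_{k-1}$ and $\omega_k$, and let $F_k(z)=f_{t_{k-2}}(yz)$. Then $\gamma$ on $[t_{k-1},t_k]$ is the image under $F_k$ of $\tilde\gamma_k[1,2]\subseteq G$. By \eqref{eq:der},
\[ |F_k'(2i)|\lesssim\rho_k:=(nk)^{-1/2}. \]
The first block of $\gamma$ is $y\tilde\gamma_2[0,1]$.

For $t\in[t_{k-1},t_k]$ and $u\ge y$, it follows that $|\gamma(t)-f_{t_{k-2}}(iu)|\lesssim u$. Lemma~\ref{le:lip} also gives $|x(t)-f^\lambda_t(iu)|\lesssim u$. For fixed $u$, we have $f_t(iu)\to f_t^\lambda(iu)$ uniformly in $t$, because the driving functions converge. Hence $\|\gamma-x\|_\infty\to0$.

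\emph{Step 3: the stronger norms.}
Rescale the time of the $k$-th block of $\gamma$ to length $1$. We claim that the quantity defining $V$, evaluated on this block, is $O(\rho_k)$. In the first two settings this is immediate from \eqref{eq:dist}. In the third, \eqref{eq:dist} shows that $F_k$ changes each ordinary winding angle about a point of $G$ by $O(1)$. The same then holds for the sum \eqref{eq:theta}. Since $F_k(G)$ is convex, the winding numbers of the image vanish outside $F_k(G)$. Therefore
\[ \iint|w^{F_k\circ\tilde\gamma_k}_{s,t}|\lesssim\rho_k^2\Big((\diam\tilde\gamma_k[s,t])^2+\iint|w^{\tilde\gamma_k}_{s,t}|\Big),\qquad 1\le s<t\le2, \]
and the claim follows.

The $q$-variation of a path in a metric space is subadditive over adjacent time intervals. Also $\sum_k\rho_k\lesssim1$. So $\|\gamma\|_{q\var}$ is bounded, and interpolation settles the first setting.

In the second setting, $|\gamma(t)-\gamma(s)|\lesssim\rho_k(n|t-s|)^{\alpha'}\le|t-s|^{\alpha'}$ within a block. Also $\sum_{j<k\le l}\rho_k\lesssim(t_l-t_j)^{1/2}$. So the $\alpha'$-H\"older norm is bounded, and we interpolate again.

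In the third setting, regard $(\gamma,A)$ as a path in the Heisenberg group. The distance between its values at $s$ and $t$ is comparable to $|\gamma(t)-\gamma(s)|+|A_{s,t}|^{1/2}$. So its $q$-variation is bounded by the same argument. By Chen's relation, $A_{0,t}$ differs by $O(\sum_k\rho_k^2)=o(1)$ from the L\'evy area of the polygon through $\gamma(t)$ and the points $\gamma(t_k)$, $t_k\le t$. These polygons have bounded length and converge uniformly to $x$. So $A$ converges uniformly to the L\'evy area of $x$, and interpolation finishes the proof.
\end{proof}

The support is closed, so in each setting it contains the closure of $\cN$. It equals this closure if SLE lies in the closure almost surely.

\begin{proof}[Proof of Theorem~\ref{th:var}]
By \eqref{eq:short} and Lemmas~\ref{le:conv} and~\ref{le:smooth}, (iii) implies (ii). By Proposition~\ref{pr:tube}, (ii) implies (i). By \ref{S1} and Lemma~\ref{le:count}, \slek{} has finite $q$-variation for some $q<p$, so it a.s.\ lies in $\cT\cap C^{0,p}$. This set is closed by \ref{T1}. Hence (i) implies (iii).
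\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rough}]
By \ref{S3} and Lemma~\ref{le:count}, Proposition~\ref{pr:area} applies to \slek{} almost surely. Take $a=0$ there, and use Proposition~\ref{pr:tube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hol}]
By \ref{S1} and Lemma~\ref{le:reg}(a), \slek{} satisfies \eqref{eq:D1} and \eqref{eq:D2} with some $\beta<1-2\alpha$. By Proposition~\ref{pr:linear} below, it is an $\alpha$-H\"older limit of traces in $\cN$. Now use Proposition~\ref{pr:tube}.
\end{proof}

\section{More on piecewise linear driving functions}\label{se:linear}

Let $\xi^n$ be the linear interpolation of $\xi$ at the multiples of $1/n$. Its trace $\gamma^n$ is simple and piecewise smooth. We write $f^n_t$ and $g^n_t$ for its Loewner maps.

\subsection{Uniform estimates}

\begin{proposition}\label{pr:linear}
Suppose that $\xi$ satisfies \eqref{eq:D1} and \eqref{eq:D2}, and let $\beta'\in{]\beta,1[}$. Then the $\xi^n$ satisfy \eqref{eq:D1}, and \eqref{eq:D2} with exponent $\beta'$, uniformly in $n$. Consequently, the $\gamma^n$ have the clearance property with uniform constants. They converge to $\gamma$ in the $\alpha$-H\"older norm for every $\alpha<(1-\beta)/2$.
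\end{proposition}

\begin{proof}
Condition \eqref{eq:D1} passes to linear interpolations. By Lemma~\ref{le:lip}, we may assume that $n$ is large. Let $\ell_n=\ell(n^{-1/2})$ and $\eps=\|\xi-\xi^n\|_\infty\lesssim n^{-1/2}\ell_n$. The function $\xi^n$ has Lipschitz constant at most $L=Kn^{1/2}\ell_n$. Put $y_1=n^{-1/2}\ell_n^2$ and $y_2=1/L$.

Let $y\in[y_1,1]$. We compare the flows $Z$ and $\tilde Z$ of \eqref{eq:flow} for $\xi$ and $\xi^n$, following \cite{JVRW14}. Up to an error of at most $2\eps$, their difference is the integral of $2(Z-\tilde Z)/(Z\tilde Z)$. Moreover, $2/|Z\tilde Z|\le\partial_s\log(Y\tilde Y)^{1/2}$. Gronwall's lemma gives
\[ |Z_s-\tilde Z_s|\le\frac{2\eps}y(Y_s\tilde Y_s)^{1/2}. \]
In particular, $|Z_s|$ and $|\tilde Z_s|$ are comparable, and
\[ |\log Z_t'-\log\tilde Z_t'|\lesssim\frac\eps y\int_0^t\frac{ds}{|Z_s|^2}\lesssim\frac\eps y\,\ell(y)\lesssim1 . \]
So $|(f^n_t)'(iy)|\lesssim y^{-\beta}$ in this range.

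For $y\in[y_2,y_1]$, Koebe's theorem gives $|(f_t^n)'(iy)|\lesssim\ell_n^Cy_1^{-\beta}$. For $y<y_2$, run the flow for time $t\wedge y_2^2$. By Lemma~\ref{le:lip}, its derivative stays bounded. If $t>y_2^2$, it ends at bounded hyperbolic distance from $iy_2$. So the same bound holds. Since $\ell_n^Cy_1^{-\beta}\lesssim y^{-\beta'}$ for $y\le y_1$, we have proved \eqref{eq:D2}.

Now Lemma~\ref{le:reg}(b) applies with uniform constants. For fixed $y$ we have $f^n_t(iy)\to f_t(iy)$ uniformly in $t$, so $\gamma^n\to\gamma$ uniformly. The rest follows by interpolation.
\end{proof}

\subsection{Proof of Theorem~\ref{th:wz}}

Almost surely, Proposition~\ref{pr:linear} applies, and Lemmas~\ref{le:count} and~\ref{le:wind} hold for $\gamma^n$ with uniform constants. As in the proof of Proposition~\ref{pr:area}, the lifts of $\gamma^n$ are equicontinuous and bounded in $q$-variation for every $q>2$. So it suffices to show that $A^{\gamma^n}_{0,t}\to A_{0,t}$ in probability for dyadic $t$.

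Put $W_t(z)=g_t(z)-\xi_t$ and $W_t^n(z)=g^n_t(z)-\xi^n_t$, and let $S_t^n(z)=-\sgn\Re W^n_t(z)$. This sign is $+1$ on the left, and $-1$ on the right, of $\gamma^n[0,t]$ continued by the curve $y\mapsto f^n_t(iy)$. These continuations converge uniformly to a curve in $\overline{H_t}$. So they stay away from any given interior point $z$ of $K_t$. For large $n$, a short segment from $z$ to a smooth point of $\gamma^n[0,t]$ therefore arrives on the side $S^n_t(z)$.

By Lemma~\ref{le:side} and the $L^2$ bound from Lemma~\ref{le:wind}, almost surely, for dyadic $s<t$,
\begin{equation}\label{eq:J}
A^{\gamma^n}_{s,t}=A_{s,t}+\tfrac12J_n(s,t)+o(1),\qquad J_n(s,t)=\iint_{K_t\setminus K_s}S^n_t(z)\,dz .
\end{equation}
We have to show that the two sides cancel in $J_n$.

\emph{Step 1: the Markov property.}
For dyadic $h$, let $e_n(z,h)=\EE[S_h^n(z);\,z\in K_h]$. Pass to a subsequence along which $e_n(\cdot,h)$ has a weak-$*$ limit $e(\cdot,h)$ for every dyadic $h$. By reflection symmetry, we can choose Borel versions with $e(-\bar z,h)=-e(z,h)$.

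Let $t$ be dyadic, and let $(\cF_t)$ be the filtration of $B$. Let $\psi(z)$ be bounded and $\cF_t$-measurable, and let it vanish outside $H_t\cap B(0,R)$. We claim that
\begin{equation}\label{eq:markov}
\EE\Big[\iint_{K_{t+h}}\psi\,S^n_{t+h}\,\Big|\,\cF_t\Big]\longrightarrow\iint\psi(z)\,e(W_t(z),h)\,dz\qquad\text{in }L^1 .
\end{equation}
Mark the objects built from $\xi(t+\cdot)-\xi(t)$ with a tilde. For large $n$, the time $t$ is a grid point, and $S^n_{t+h}(z)=\tilde S^n_h(W^n_t(z))$. A point $z\in H_t$ lies in $K_{t+h}$ if and only if $W_t(z)\in\tilde K_h$. In this condition we may replace $W_t$ by $W^n_t$, because $W^n_t\to W_t$ locally uniformly on $H_t$ and $\partial\tilde K_h$ has zero area. So the conditional expectation equals $\iint\psi(z)e_n(W_t^n(z),h)\,dz$ up to an error that vanishes in $L^1$. The images of $\psi(z)\,dz$ under the conformal maps $W^n_t$ converge in total variation to its image under $W_t$. This gives \eqref{eq:markov}.

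\emph{Step 2: $e=0$.}
Fix $z\in\HH$, and let $\tau$ be the time at which $\gamma$ hits $z$. Parametrised by the logarithm of the conformal radius, $\arg W_t(z)$ is a radial Bessel process on $]0,\pi[$. For $\kappa\ge8$ it is recurrent and runs for infinite time before $\tau$ (see \cite[Section 2]{Yua21}). So the first time $T$ with $\Re W_T(z)=0$ satisfies $T<\tau$ almost surely. Let $T_m$ be the first multiple of $2^{-m}$ after $T$.

Reflecting the increments of $\xi$ after time $T$ preserves the law, and does not change $T_m$ or $\tau$. It replaces $W_{T_m}(z)$ by $-\overline{W_{T_m}(z)}$. Hence
\[ \EE\big[e(W_{T_m}(z),h-T_m);\ T_m<\tau\wedge h\big]=0 . \]
Let $\varphi$ be bounded with bounded support in $\HH$. Apply \eqref{eq:markov} with $h-t$ in place of $h$, and with $\psi(z)=\varphi(z)\mathbf 1\{T_m(z)=t<\tau(z)\}$. Sum over the multiples $t<h$ of $2^{-m}$, and take expectations. We obtain
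\[ \Big|\iint\varphi(z)e(z,h)\,dz\Big|\le\iint|\varphi(z)|\,\PP(\tau(z)\le T_m(z))\,dz . \]
The right side tends to $0$ as $m\to\infty$. So $e=0$ for every subsequential limit, and the limit in \eqref{eq:markov} is $0$ along the full sequence.

\emph{Step 3: conclusion.}
We have $\Leb(K_1)\le4\|\xi\|_\infty$, which has all moments. Take $\psi=\mathbf 1_{H_t\cap B(0,R)}$ in \eqref{eq:markov} and let $R\to\infty$. This shows that $\EE[J_n(t,t+h)\mid\cF_t]\to0$ in $L^1$.

Split $[0,t]$ into intervals $[t_j,t_{j+1}]$ of dyadic length $h$. By \eqref{eq:J} and Chen's relation,
\[ J_n(0,t)=\sum_jJ_n(t_j,t_{j+1})+o(1)\qquad\text{a.s.} \]
The $j$-th term is $\cF_{t_{j+1}}$-measurable, and it is bounded by $a_j=\Leb(K_{t_{j+1}}\setminus K_{t_j})$. Subtracting the conditional expectations changes the sum by $o(1)$ in $L^1$. What remains is a sum of martingale differences, whose second moment is at most
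\[ \sum_j\EE a_j^2\le\EE\big[\Leb(K_1)\max_ja_j\big]. \]
This bound does not depend on $n$, and it tends to $0$ with $h$. Hence $J_n(0,t)\to0$ in probability, and Theorem~\ref{th:wz} follows from \eqref{eq:J}.\qed

\end{document}
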